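\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\var}{\mathbf{v}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Q}[Th]{Question}

\begin{document}
\title{Hilbert manifolds of flat cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

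\begin{abstract}
Let $M$ be a compact Riemannian manifold of dimension greater than $k$, and let $G$ be a finitely generated abelian group. We show that the space $\CZ_k(M;G)$ of flat $k$-cycles is locally homeomorphic to the separable Hilbert space. For closed $M$ and $G=\Z$ or $\Z/2$, it follows that $\CZ_k(M;G)$ is determined up to homeomorphism by the homology of $M$. We also show that two families of cycles which are close in the flat norm are homotopic, with a threshold independent of the parameter space.
\end{abstract}
\maketitle

\section{Introduction}
Toru\'nczyk's characterization \cite{Tor81} has made it possible to recognize many spaces of analysis as \textit{Hilbert manifolds}, that is, as spaces locally homeomorphic to a Hilbert space. Such manifolds are classified by their homotopy types \cite{Hen}. Sakai \cite{Sak} proved that spaces $C(X,Y)$ of maps from a compactum to an ANR are Hilbert manifolds under mild assumptions. Yamashita \cite{Yam} did the same for noncompact $X$, when $Y$ is an ANR in a uniform sense.

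As is pointed out in \cite{Yam}, the obstacle in such problems is often the ANR property. For $C(X,Y)$ it is inherited from the target: one takes convex combinations of maps and composes with a retraction onto $Y$. In this paper we treat the unparametrized counterpart of a mapping space, where this device is not available. It is the space $\CZ_k(M;G)$ of \textit{flat $k$-cycles} in $M$ with coefficients in $G$ (see \S2.1), on which the min-max theory of minimal submanifolds is built.

Almgren \cite{Alm} proved that $\pi_i\CZ_k(M;\Z)\cong H_{k+i}(M;\Z)$; see Guth and Liokumovich \cite{GL} for a proof which includes $G=\Z/2$. This determines the weak homotopy type. The interpolation arguments behind it proceed over the skeleta of a parameter complex, and their constants depend on its dimension (see \cite[Theorem 2.3]{GL} and \cite[\S3]{MN}). They do not show that the space is locally contractible, or that it has the homotopy type of a CW complex. Nor would local contractibility settle the matter, since Cauty \cite{Cau} has constructed a metric linear space which is not an ANR.

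Our main theorem is the following. Throughout, $G$ is a finitely generated abelian group with a word norm.

\begin{Th}\label{main}
Let $M\subset\R^n$ be a compact Lipschitz neighborhood retract and let $0\leq k<n$. Then $\CZ_k(M;G)$ is an ANR. If $M$ contains a bi-Lipschitz copy of the cube $I^{k+1}$, then $\CZ_k(M;G)$ is an $\ell^2$-manifold.
\end{Th}

This applies to all compact Riemannian manifolds and all compact polyhedra of dimension greater than $k$. In codimension one, small cycles in a manifold are the boundaries of $G$-valued functions, and the theorem is close to the results of Bessaga and Pe\l czy\'nski on spaces of measurable functions \cite[Chapter VI]{BP}. We know of no earlier result of this kind in higher codimension. The first step of the proof is of independent interest. Here $\|z\|$ is the filling norm of $z$.

\begin{Th}\label{contraction}
For $M$ and $k$ as above, there are $\delta,b>0$ and a map
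\[
c\colon\{z\in\CZ_k(M;G)\,;\,\|z\|<\delta\}\times I\to\CZ_k(M;G)
\]
such that $c(z,0)=z$, $c(z,1)=0$ and $\|c(z,t)\|\leq b\|z\|$. If $z$ has finite mass, so does $c(z,t)$.
\end{Th}

Thus any two $\delta$-close families of cycles are homotopic, whatever the parameter space. Combining Theorem \ref{main} with Almgren's theorem, we obtain the topological type:

\begin{Cor}\label{classification}
Let $M$ be a closed Riemannian manifold of dimension $m>k$ and let $G=\Z$ or $\Z/2$. Then $\CZ_k(M;G)$ is homeomorphic to
\[
\ell^2\times K_0\times K_1\times\cdots\times K_{m-k},
\]
where $K_i$ is a locally finite polyhedron of type $K(H_{k+i}(M;G),i)$.
\end{Cor}

For example, if $m\geq3$, then $\CZ_{m-1}(S^m;\Z/2)$ and $\CZ_{m-2}(S^m;\Z)$ are homeomorphic to the projective spaces of the real and the complex Hilbert space. The next corollary concerns the cycles of finite mass. For $G=\Z$ these are the integral cycles of \cite{Alm}.

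\begin{Cor}\label{finite mass}
For $M$ and $k$ as in Theorem \ref{main}, the cycles of finite mass form an ANR, and their inclusion into $\CZ_k(M;G)$ is a homotopy equivalence. Both spaces have the homotopy type of a CW complex.
\end{Cor}

The theorems are proved in \S3. If a family of cycles has bounded complexity in every ball of radius $r$, then a local form of Almgren's interpolation approximates it through a finite-dimensional space (Proposition \ref{tame}). The main part of the paper shows that all cycles can be moved into such a position, simultaneously and continuously, by diffeomorphisms of $\R^n$ (Lemma \ref{main lemma}). The diffeomorphisms come from a nonlocal flow which keeps Gaussian densities under control, as in Huisken's monotonicity formula \cite{Hui}. Unlike the mean curvature flow, it is an ordinary differential equation, so it depends continuously on its data. The corollaries are proved in \S4, where we also answer a question of \cite{Yam}.

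\section{Preliminaries}
\subsection{Basic terminology}
\textit{Maps} are continuous, $I=[0,1]$, and $B(v,r)$ is an open ball in $\R^n$. We put $d=k+1$. The letter $C$ stands for constants depending only on $n$. All we use about $G$ is that its balls are finite and that $|g|\geq1$ for $g\neq0$.

A \textit{chain} is a compactly supported flat chain in $\R^n$ with coefficients in $G$ \cite{Fle,Whi}. Chains of dimension greater than $n$ are zero. We write $\BM(A)$ for the mass of $A$. When it is finite, $|A|$ is the mass measure and $A\res E$ is the restriction to a Borel set. We say that $A=A'$ \textit{in} an open set $U$ if $\spt(A-A')$ misses $U$. For a $k$-cycle $z$ and $r>0$, let
\begin{align*}
\|z\|&=\inf\{\BM(T)\,;\,z=\partial T\}\in[0,\infty],\\
\BF_r(z)&=\inf\{r\BM(J)+\BM(T)\,;\,z=J+\partial T\}.
\end{align*}
So $\BF_1$ is the flat norm. For compact $K$, let $\CZ(K)=\CZ_k(K;G)$ be the group of $k$-cycles supported in $K$. It is complete and separable, and by the cone construction $\|\cdot\|$ and $\BF_1$ define the same uniformity on it. If $K$ is a cube, the polyhedral cycles are dense, and a polyhedral boundary $z$ has a polyhedral filling in $K$ of mass at most $2\|z\|$.

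A Lipschitz map $f$ satisfies $\|f_\#z\|\leq(\Lip f)^d\|z\|$. The cycle $f_\#z$ depends continuously on $(f,z)$ as long as $\Lip f$ is locally bounded. That $M$ is a \textit{Lipschitz neighborhood retract} means that some Lipschitz map $\Pi\colon\R^n\to\R^n$ retracts a compact neighborhood $N$ of $M$ onto $M$. Then $\Pi_\#$ retracts $\CZ(N)$ onto $\CZ(M)$.

An \textit{$i$-varifold} $V$ is a compactly supported finite measure on the space of pairs $(x,S)$, where $x\in\R^n$ and $S$ is an $i$-dimensional linear subspace. Its projection to $\R^n$ is $|V|$. A diffeomorphism $\varphi$ pushes $V$ forward to $\varphi_\#V$, with the Jacobian of $\varphi$ along $S$ as a factor. A rectifiable chain $A$ has a varifold $\var(A)$, with $|\var(A)|=|A|$ and $\var(\varphi_\#A)=\varphi_\#\var(A)$.

For a smooth function $g$, let $\langle V,g\rangle$ be the image of the measure $|\nabla^Sg|\,dV$ under $(x,S)\mapsto(x,S\cap\ker dg_x)$, where $\nabla^S$ is the gradient along $S$. This operation commutes with diffeomorphisms. By the coarea formula, $\langle\var(A),g\rangle$ is the integral over $u\in\R$ of the varifolds of the slices of $A$ by $\{g=u\}$.

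Varifolds carry the weak topology. Smooth functions and diffeomorphisms carry the topology of $C^1$-convergence on compact sets.

\subsection{Preliminaries on the deformation theorem}
Given $h>0$, a \textit{cellular} chain is a chain of the cubical grid with vertex set $h\Z^n$. We use White's form of the deformation theorem.

\begin{Th}[White {\cite[\S1]{Whi}}]\label{deformation}
Let $x$ be uniformly distributed in $(-h/2,h/2)^n$. There are additive operators $P_x$ and $H_x$, defined on any given chain $A$ for almost all $x$, such that $P_xA$ is cellular and
\begin{gather*}
\partial P_xA=P_x\partial A,\qquad A=P_xA+\partial H_xA+H_x\partial A,\\
\E\,\BM(P_xA)\leq C\BM(A),\qquad\E\,\BM(H_xA)\leq Ch\BM(A).
\end{gather*}
Both $P_xA$ and $H_xA$ are supported within $Ch$ of $\spt A$.
\end{Th}

The coefficients of $P_xA$ are the intersection numbers of the translate $A+x$ with the dual cells. Hence $P_xA=A$ if $A$ is cellular. Fix $h_0=h_0(n)\leq1$ such that supports move by less than $1$ when $h\leq h_0$.

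\begin{Lem}\label{local}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $h\leq h_0$, let $A$ be a chain of finite mass with $\partial A=0$ in $B(v,\rho+1)$, and put $m=|A|(B(v,\rho+1))$.
\begin{itemize}
\item[(i)] We have $A=P+\partial A'$ in $B(v,\rho)$, where $P$ is cellular and supported in $B(v,\rho+2)$, $\BM(P)\leq Cm$ and $\BM(A')\leq Chm$.
\item[(ii)] If $m\leq\eta_0$, then $A=\partial A'$ in $B(v,\rho)$ with $\BM(A')\leq Cm$.
\item[(iii)] If $A$ is cellular and $A=\partial A'$ in $B(v,\rho)$, then $A=\partial A''$ in $B(v,\rho-1)$ with $A''$ cellular and $\BM(A'')\leq C\BM(A')$.
\end{itemize}
\end{Lem}
\begin{proof}
For (i), apply Theorem \ref{deformation} to $A\res B(v,\rho+1)$, whose boundary lies on the boundary sphere. For (ii), use (i) with mesh $h_0$: a cellular chain of small enough mass is zero. For (iii), take $A''=P_xA'$ for a suitable $x$.
\end{proof}

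\subsection{Recognition of $\ell^2$-manifolds among groups}
For groups, Toru\'nczyk's characterization takes a simple form.

\begin{Th}[Dobrowolski--Toru\'nczyk \cite{DT}]\label{groups}
A separable, completely metrizable group which is an ANR and is not locally compact is an $\ell^2$-manifold.
\end{Th}

To prove the ANR property we use a gluing argument in the spirit of Haver \cite{Hav}. Embed $\CZ=\CZ(M)$ as a closed subset of a normed space $E$. Call a map $f\colon W\to\CZ$, where $W$ is open in $\CZ$, \textit{extendable} if it extends to a map $U\to\CZ$ with $U$ open in $E$. We may always assume $U\cap\CZ=W$. By the Tietze theorem, a map which factors through an open subset of a Euclidean space is extendable. If the identity is extendable, then $\CZ$ is an ANR.

\begin{Lem}\label{extendable}
Suppose that $\CZ$ has a contraction $c$ as in Theorem \ref{contraction}. Then a map $f\colon W\to\CZ$ is extendable in each of the following cases:
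\begin{itemize}
\item[(i)] $f$ is a uniform limit of extendable maps;
\item[(ii)] $f$ is extendable on a neighborhood of each point;
\item[(iii)] $\|f-f_j\|\leq e_j$, where the $f_j$ are extendable and the $e_j$ are continuous functions decreasing pointwise to $0$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Write $f=f_0+\sum_{i\geq1}g_i$ with extendable terms and $\|g_i\|<2^{-i}\delta$. Extend $f_0$ over $U_0$, and extend $g_i$ over $U_i\subset U_0$ with the same bound. Take $t_i\colon U_0\to I$ equal to $0$ on $W$ and to $1$ near $U_0\setminus U_i$. Then $f_0+\sum_ic(g_i,t_i)$ extends $f$, where the $i$-th term is $0$ off $U_i$.

(ii) Extendability passes to open subsets. It passes to disjoint unions of open sets, since these can be enlarged to disjoint open sets of $E$. By Michael's theorem on local properties \cite{Mic54}, it remains to treat a union of two open sets. Let $f_1,f_2$ be the extensions, defined on $U_1,U_2$. Take $t\colon U_1\cup U_2\to I$ equal to $0$ near $U_1\setminus U_2$ and to $1$ near $U_2\setminus U_1$. Use $f_1$ on the interior of $\{t=0\}$, $f_2$ on the interior of $\{t=1\}$, and $f_2+c(f_1-f_2,t)$ on $\{\|f_1-f_2\|<\delta\}$.

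(iii) Let $0<\varepsilon<\delta/2$. Take $\zeta\colon[0,\infty)\to I$ equal to $0$ on $[0,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty)$. The sum $s=1+\sum_{j\geq0}\zeta(e_j)$ is locally finite, and $e_j<\varepsilon$ wherever $j\geq s-1$. Define
\[
f'=f_{j+1}+c(f_j-f_{j+1},s-j)\quad\text{on }\{j\leq s\leq j+1\}.
\]
Extending $s$ and the $f_j$, we see that $f'$ is locally extendable. Moreover $\|f'-f\|\leq(2b+1)\varepsilon$. Now apply (ii) and (i).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{contraction}}

\subsection{Finite-dimensional approximation of tame cycles}
Put $D=3\sqrt n$ and $R=(n+3)(2D+2)$. The constant $\eta=\eta(n)\in(0,1)$ below is fixed in the proof of Proposition \ref{tame}.

\begin{Def}
A $k$-cycle $z$ is \textit{$(\Lambda,r)$-tame} if, for every ball $B$ of radius $(R+1)r$, we can write $z=Y+J+\partial T$, where $Y,J$ are cycles, $Y,J,T$ have finite mass, and
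\[
|Y|(B)\leq\Lambda r^k,\qquad r|J|(B)+|T|(B)\leq\eta r^d.
\]
\end{Def}

\begin{Prop}\label{tame}
Let $K$ be compact, $K'$ its closed $2Rr$-neighborhood, and $\CT$ the set of $(\Lambda,r)$-tame cycles in $\CZ(K)$. There are an open subset $\Omega$ of a Euclidean space and maps $\pi\colon\CT\to\Omega$ and $y\colon\Omega\to\CZ(K')$ such that
\[
\|z-y(\pi(z))\|\leq C_\Lambda\BF_r(z)\qquad(z\in\CT).
\]
The constant $C_\Lambda$ depends only on $n$, $G$ and $\Lambda$. If $\Lambda=0$, then $y=0$.
\end{Prop}

\begin{proof}
By scaling we may assume $r=1$. For $v\in\Z^n$ and a $k$-chain $A$, let
\[
\|A\|_v=\inf\{\BM(T)\,;\,A=\partial T\text{ in }B(v,R)\}.
\]

\smallskip\noindent\textsf{Step 1: labels.}
Let $z\in\CT$ and $\eta\leq\eta_0$. Apply Lemma \ref{local}(ii) to $J$, and Lemma \ref{local}(i) to $Y$ with a small mesh $h$ depending on $\Lambda$. We obtain a cellular chain $P$ in $B(v,R+2)$ with
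\[
\BM(P)\leq C\Lambda,\qquad\|z-P\|_v\leq\alpha,
\]
where $\alpha=C\eta$ does not depend on $\Lambda$.

A \textit{label} is a pair $a=(v_a,P_a)$, where $v_a\in\Z^n$ and $P_a$ is a cellular $k$-chain in $B(v_a,R+2)$ of mass at most $C\Lambda$. If $\dist(v_a,K)\geq R$, we allow only $P_a=0$. There are at most $C_\Lambda$ labels at each lattice point. Take $\zeta\colon[0,\infty]\to I$ equal to $1$ on $[0,\alpha]$ and to $0$ on $[2\alpha,\infty]$. For $a=(v,P)$, define the \textit{weight}
\[
\pi_a(z)=\begin{cases}\zeta(\|z\|_v)&\text{if }P=0,\\
\min\{\zeta(\|z-P\|_v),\,1-\zeta(2\|z\|_v)\}&\text{if }P\neq0.\end{cases}
\]
The weights are continuous on $\CT$, and at each lattice point some label has weight $1$. Call a set of labels \textit{coherent} if it is contained in $\{a\,;\,\pi_a(z)>0\}$ for some $z\in\CT$.

Regard the weights of the finitely many labels with $\dist(v_a,K)<3R$ as variables in $(-1,2)$, and give the other labels weight $1$. Let $\Omega$ be the set of weight vectors $\pi$ such that $\{a\,;\,\pi_a\geq1/4\}$ is coherent and each lattice point has a label of weight greater than $3/4$. Then $\Omega$ is open and contains $\pi(\CT)$.

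\smallskip\noindent\textsf{Step 2: local fillings.}
For $j\leq n+1$, a \textit{$j$-simplex} is a coherent tuple $\sigma=(a_0,\dots,a_j)$ of distinct labels whose lattice points are within $2D$ of each other. Choose one of these points $v_\sigma$. Put $R_j=R-j(2D+2)$ and $B_\sigma=B(v_\sigma,R_j)$. Then $B(v_\sigma,R_j+2)\subset B_\tau$ for each facet $\tau$ of $\sigma$.

We construct cellular $(k+j)$-chains $\Phi(\sigma)$, alternating in $\sigma$, with $\Phi(a)=P_a$ and
\begin{equation}\label{Phi}
\partial\Phi(\sigma)=\Phi(\partial\sigma)\text{ in }B_\sigma,\qquad\BM(\Phi(\sigma))\leq C\alpha\quad(j\geq1).
\end{equation}
By coherence, $\partial P_a=0$ in $B_a$. For $j=1$, coherence also gives a local filling of $P_{a_1}-P_{a_0}$ of mass less than $4\alpha$, and Lemma \ref{local}(iii) makes it cellular. For $j\geq2$, the chain $\Phi(\partial\sigma)$ is a cycle in $B(v_\sigma,R_j+2)$ of mass at most $C\alpha$, and we apply Lemma \ref{local}(ii) and (iii). We take $\Phi(\sigma)=0$ if $P_a=0$ for all $a\in\sigma$. The constant $\eta$ is chosen so small that all the bounds $C\alpha$ here and in Step 5 are at most $\eta_0$.

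\smallskip\noindent\textsf{Step 3: the cycle $y(\pi)$.}
Choose points $x_a$ with $|x_a-v_a|<1/(100\sqrt n)$, in general position: any $i+1$ of them have affinely independent projections to each $i$-dimensional coordinate plane. For $\pi\in\Omega$, put $q_a(x)=|x-x_a|^2-\pi_a$, and consider the convex cells
\[
D_a=\{x\,;\,q_a(x)\leq q_b(x)\text{ for all }b\},\qquad D_\sigma=\bigcap_{a\in\sigma}D_a.
\]
Comparison with the labels at the $2n$ neighbors of $v_a$ shows that $D_a\subset B(v_a,D)$. Comparison with a label at $v_a$ of weight greater than $3/4$ then shows that $D_a=\emptyset$ if $\pi_a<1/4$. So any tuple $\sigma$ of at most $n+2$ distinct labels with $D_\sigma\neq\emptyset$ is a simplex, and $D_\sigma\subset B(v_\sigma,R_j-1)$.

Outside finitely many hyperplanes in $\Omega$, the planes $\{q_{a_0}=\dots=q_{a_j}\}$ which occur near $K$ are transverse to the cells of the grid. Call such $\pi$ \textit{generic}. For a cellular chain $A$, let $I_\sigma A$ be the restriction to $D_\sigma$ of the slice of $A$ at $0$ by the affine map $(q_{a_0}-q_{a_i})_{i=1}^j$, oriented as in \cite[4.3]{Fed}. It is alternating in $\sigma$, and
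\begin{equation}\label{slices}
\sum_aI_aA=A,\qquad\partial I_\sigma A=(-1)^j\Bigl(I_\sigma\partial A-\sum_aI_{(a,\sigma)}A\Bigr).
\end{equation}
Each cell of $A$ contributes a convex polytope of diameter at most $\sqrt nh$. Hence
\begin{equation}\label{slice mass}
\BM(I_\sigma A)\leq C_\Lambda\BM(A).
\end{equation}
Summing over one ordering of each simplex, define
\[
y(\pi)=\sum_{j=0}^{n-k}(-1)^j\sum_{\dim\sigma=j}I_\sigma\Phi(\sigma).
\]
Put $S_0=0$ and $S_j=\sum_{\dim\sigma=j}I_\sigma\Phi(\partial\sigma)$. By \eqref{Phi} and \eqref{slices},
\[
\partial y(\pi)=\sum_{j=0}^{n-k}(S_j-S_{j+1})=-S_{n-k+1}.
\]
This is zero by \eqref{Phi}, because $(n+1)$-chains vanish. Thus $y(\pi)\in\CZ(K')$. If $\Lambda=0$, then $y(\pi)=0$.

\smallskip\noindent\textsf{Step 4: continuity.}
Let $\pi,\pi'$ be a generic pair in a small ball of $\Omega$. Repeat Step 3 in $\R^n\times I$, with the weights $(1-t)\pi+t\pi'$ and the chains $\Phi(\sigma)\times I$. The same computation gives a chain with boundary $\pm(y(\pi')\times1-y(\pi)\times0)$. Each of its pieces is swept out by $k$-dimensional polytopes of bounded diameter. These lie in parallel planes which, by the general position of the $x_a$, move with speed $O(|\pi-\pi'|)$. Projecting to $\R^n$, we get $\|y(\pi)-y(\pi')\|=O(|\pi-\pi'|)$. Therefore $y$ extends continuously to $\Omega$.

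\smallskip\noindent\textsf{Step 5: the estimate.}
Fix $z\in\CT$ and a decomposition $z=J+\partial T$. Put $L=\BM(J)+\BM(T)$ and $e_v=\min\{\|z\|_v,\alpha\}$. We have $e_v\leq C(|J|+|T|)(B(v,R+1))$. Indeed, this follows from Lemma \ref{local}(ii) if $|J|(B(v,R+1))\leq\eta_0$, and from $\alpha\leq\eta_0$ otherwise. Hence
\begin{equation}\label{activity}
\sum_ve_v\leq CL.
\end{equation}

Consider only labels with $\pi_a(z)>0$. By the definition of the weights they satisfy $\|z-P_a\|_{v_a}\leq4e_{v_a}$, and $\alpha\leq2e_{v_a}$ if $P_a\neq0$. So $\BM(\Phi(\sigma))\leq C\sum_{a\in\sigma}e_{v_a}$ when $\dim\sigma\geq1$. Start from the definition of $\|\cdot\|_v$ and use Lemma \ref{local}(ii) inductively. We find alternating $(k+j+1)$-chains $\Psi(\sigma)$ with
\[
\partial\Psi(a)=P_a-z\text{ in }B_a,\qquad\partial\Psi(\sigma)=\Phi(\sigma)-\Psi(\partial\sigma)\text{ in }B_\sigma.
\]
Up to an arbitrarily small error, $\BM(\Psi(\sigma))\leq C\sum_{a\in\sigma}e_{v_a}$. We take $\Psi(\sigma)=0$ if all lattice points of $\sigma$ are at distance at least $R$ from $K$.

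Notice that $z-P_xz=\partial(H_xJ+T-P_xT)$. By Theorem \ref{deformation} and \eqref{activity}, there is $x$ such that
\[
\|z-P_xz\|+\sum_\sigma\BM(P_x\Psi(\sigma))\leq C_\Lambda L.
\]
Let $\pi$ be generic and close to $\pi(z)$. Since $P_x\Phi(\sigma)=\Phi(\sigma)$, the telescoping of Step 3 gives
\[
\partial\sum_\sigma I_\sigma P_x\Psi(\sigma)=y(\pi)-P_xz.
\]
By \eqref{slice mass}, $\|z-y(\pi)\|\leq C_\Lambda L$. Now let $\pi\to\pi(z)$ and $L\to\BF_1(z)$.
\end{proof}

\subsection{A flow which prevents concentration}
For a finite measure $\mu$, put
\[
\psi_r(x)=r^{-d}e^{-|x|^2/2r^2},\qquad\Theta_r(\mu)=\sup(\psi_r*\mu).
\]
Thus $\mu(B(x,r))\leq2\Theta_r(\mu)r^d$. In an integral against a varifold, $X^\perp$ is the component of $X(x)$ normal to $S$.

\begin{Lem}\label{flow}
Let $0<r\leq1$. Let $V$ be a $d$-varifold and $W$ a $k$-varifold such that $\mu=|V|+r|W|$ has mass at most $1$. There is an isotopy $(\varphi_s)_{s\in I}$ of smooth diffeomorphisms, with $\varphi_0=\id$ and velocity $X_s$, which has the following properties. Write $r_s=e^{-s}r$, $W_s=\varphi_{s\#}W$, $\mu_s=|\varphi_{s\#}V|+r_s|W_s|$ and $\tau_0=e^{-d}/2$. Then
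\begin{itemize}
\item[(i)] $\Theta_{r_s}(\mu_s)\leq\Theta_r(\mu)+r$ and $\mu_s(\R^n)\leq\mu(\R^n)$;
\item[(ii)] $\mu_1(\R^n)+\tau_0r|W|(\R^n)+\int_0^1\!\int|X_s^\perp|\,dW_s\,ds\leq\mu(\R^n)$;
\item[(iii)] $|\varphi_s-\id|\leq Cr\log(2/r)$.
\end{itemize}
Moreover, $\varphi_s$ depends continuously on $(s,r,V,W)$ when the supports stay in a fixed compact set.
\end{Lem}

The velocity below is a logarithmic gradient of a Gaussian mixture, like the mean shift of \cite{FH}. The positivity of a covariance matrix plays the role of Hamilton's matrix Harnack inequality \cite{Ham}.

\begin{proof}
Let $\Gamma(t)=\beta(t-\Theta_r(\mu)-r/2)_+^2$, where $\beta>0$ will be chosen below. We solve $\partial_s\varphi_s=X_s\circ\varphi_s$, where
\[
\theta_s=\psi_{r_s}*\mu_s,\qquad p_s=1+\psi_{r_s}*\Gamma'(\theta_s),\qquad X_s=r_s^2\nabla\log p_s.
\]
This is an ordinary differential equation for $\varphi_s-\id$ in the Banach space $C^1_b$ of maps which are bounded together with their first derivatives. Its right side is locally Lipschitz. Indeed, $\theta_s\in C_b$ is a locally Lipschitz function of $\varphi_s$, and $X_s\in C_b^2$ is a locally Lipschitz function of $\theta_s$ because $p_s\geq1$. The right side is also continuous in $(s,r,V,W)$. So there is a unique local solution, continuous in the data. It is the flow of a smooth field. It exists for all $s\in I$ provided that $\mu_s(\R^n)$ stays bounded, for then $X_s$ stays bounded in $C_b^2$.

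Consider
\[
\mathcal L(s)=\mu_s(\R^n)+\int\Gamma(\theta_s(y))\,dy,\qquad\mathcal L(0)=\mu(\R^n).
\]
Its derivative is that of $\int p_s\,d\mu_s$, computed with $\Gamma'(\theta_s)$ held fixed. Let $\dot p$ be the derivative of $p=p_s$ under this convention.

Fix $x$, and define a random vector $\xi$ as follows. With probability $1/p(x)$ it is $0$. Otherwise it is $(y-x)/r_s$, where $y$ is distributed according to the measure $\Gamma'(\theta_s(y))\psi_{r_s}(x-y)\,dy/p(x)$, whose mass is $a=1-1/p(x)$. Let $\Sigma$ be the covariance matrix of $\xi$. Differentiating the Gaussian, we find
\[
X=r_s\E\xi,\quad\frac{X\cdot\nabla p}{p}=|\E\xi|^2,\quad\nabla X=\Sigma-a\id,\quad\frac{\dot p}{p}=ad-\E|\xi|^2.
\]
Hence, for an $i$-plane $S$,
\[
\dot p+X\cdot\nabla p+p\tr_S\nabla X=(p-1)(d-i)-p\tr_{S^\perp}\Sigma.
\]
The left side is the integrand of the first variation. For $V$ we have $i=d$, so its contribution to $\mathcal L'$ is nonpositive. For $W$ we have $d-i=1$, and the factor $r_s$ contributes a further $-p$. The atom of $\xi$ at $0$ gives $p\Sigma\geq\E\xi\otimes\E\xi$. Therefore
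\begin{equation}\label{monotonicity}
\mathcal L'(s)\leq-\int\Bigl(r_s+\frac{|X_s^\perp|^2}{r_s}\Bigr)dW_s\leq-\int\Bigl(\frac{r_s}2+|X_s^\perp|\Bigr)dW_s.
\end{equation}
This proves the bound on the mass, and hence global existence. Since $\nabla X\geq-\id$, we have $|W_s|(\R^n)\geq e^{-ks}|W|(\R^n)$. So (ii) follows from \eqref{monotonicity}.

The function $\theta_s$ is $(e/r)^{d+1}$-Lipschitz. If it exceeds $\Theta_r(\mu)+r$ at a point, then $\Gamma(\theta_s)\geq\beta r^2/16$ on a ball of radius $(r/4)(r/e)^{d+1}$. Choose $\beta=(2/r)^{C}$ with $C$ so large that this contradicts $\mathcal L(s)\leq1$. This proves (i).

Finally, $\Gamma'(\theta_s)\leq2\beta(e/r)^d$. So $\E|\xi|\leq A+(2/r)^Ce^{-A^2/4}$ for every $A>0$. Taking $A=C\log(2/r)$ gives (iii).
\end{proof}

\subsection{The main lemma}
Fix a cube $Q\supset M$ and a subset $\CP\subset\CZ(M)$. For a map $\delta\colon\CP\to(0,\infty)$, a \textit{$\delta$-approximation} consists of a locally finite partition of unity $(a_\iota)$ on $\CP$ and polyhedral cycles $Y^\iota$ in $Q$, such that $\|z-Y^\iota\|<\delta(z)$ whenever $a_\iota(z)>0$. It exists by paracompactness. We regard it as a random cycle $Y$ which equals $Y^\iota$ with probability $a_\iota(z)$. Cycles cannot be averaged, but their varifolds can, and $\E\var(Y)$ is continuous in $z$.

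\begin{Lem}[main lemma]\label{main lemma}
There is $\theta=\theta(n)\in(0,1/3)$ with the following property. Let $\varepsilon,w,r_0\colon\CP\to(0,1]$ be maps. Put $\delta_0=\varepsilon$ and $\delta_i=4^{-i}w\varepsilon$ for $i\geq1$, and let $Y_i$ be $\delta_i$-approximations. Assume
\[
r_0\leq\theta/2,\qquad r_0\,\E\BM(Y_0)\leq\varepsilon,\qquad10w\varepsilon\leq\theta r_0^d.
\]
Then there are diffeomorphisms $\varphi_s$, continuous in $(z,s)\in\CP\times[0,\infty)$, with $\varphi_0=\id$, and continuous functions $10w\varepsilon\geq L_0\geq L_1\geq\cdots$ on $\CP$ tending pointwise to $0$, with the following properties. Write $z_s=\varphi_{s\#}z$ and $r_s=e^{-s}r_0$. Then
\begin{itemize}
\item[(i)] $|\varphi_s-\id|\leq Cr_0\log(2/r_0)$;
\item[(ii)] $\|z_j-z_i\|\leq5L_i/w$ for integers $i\leq j$;
\item[(iii)] $\BF_{r_s}(z_s)\leq2L_j/w$ for $s\in[j,j+1]$;
\item[(iv)] $z_s$ is $(\Lambda,\rho)$-tame for all $\rho\in[r_s/2,2r_s]$, where $\Lambda$ is a continuous function of $z$ alone. If $Y_1=0$, we can take $\Lambda=0$.
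\end{itemize}
\end{Lem}

We shall write $z$ as a cycle of finite mass plus the boundary of a random filling, and apply Lemma \ref{flow} repeatedly to both parts. The weight $r_s$ of the first part tends to $0$. To make the total mass tend to $0$, we also erase the filling gradually, at places where its boundary is sparse.

\begin{proof}
Take the $Y_i$ independent. For each pair of values of $Y_i$ and $Y_{i+1}$ which can occur together, fix a polyhedral filling of their difference in $Q$, of mass at most twice the filling norm. This gives random chains $T_i$ with
\[
\partial T_i=Y_{i+1}-Y_i,\qquad\BM(T_i)\leq4\delta_i,\qquad z=Y_0+\partial\sum_{i\geq0}T_i.
\]
Put $w_0=w$, $w_i=1$ for $i\geq1$, and $\gamma_i=2^{-i-1}w\varepsilon/(1+\E\BM(\partial T_i))$. Define
\[
V=\sum_i2^iw_i\,\E\var(T_i),\qquad U=w\,\E\var(Y_0)+\sum_i\gamma_i\,\E\var(\partial T_i).
\]
These series converge uniformly in mass, so $V$ and $U$ are continuous in $z$. We have $|V|(\R^n)\leq8w\varepsilon$ and $r_0|U|(\R^n)\leq2w\varepsilon$.

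\smallskip\noindent\textsf{Step 1: partial fillings.}
Let $g\colon\R^n\to(0,1]$ be smooth with $\inf g>0$. Let $u$ be uniformly distributed in $(0,1)$ and independent of the $Y_i$. Then $z=J(g)+\partial T(g)$, where
\[
T(g)=\sum_iT_i\res\{2^ig>u\},\qquad J(g)=Y_0+\sum_i\partial\bigl(T_i\res\{2^ig\leq u\}\bigr).
\]
The second sum is finite. By Sard's theorem it is almost surely piecewise smooth. Put
\[
W(g)=U+\langle V,g\rangle+\sum_iw_i(1-2^ig)_+\,\E\var(\partial T_i).
\]
A point lies in $\{2^ig>u\}$ with probability $\min\{1,2^ig\}$. Together with the coarea formula, this gives
\begin{equation}\label{first}
w\,\E\var(T(g))\leq gV,\qquad w\,\E\var(J(g))\leq W(g).
\end{equation}
Let $T'(g)$ and $J'(g)$ be the sums of the terms with $i\geq1$ only. Then $z=Y_1+J'(g)+\partial T'(g)$, and
\begin{equation}\label{second}
\begin{gathered}
\E\var(T'(g))\leq gV,\qquad\E\var(J'(g))\leq W(g),\\
\gamma_0\,\E\var(Y_1)\leq W(g).
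\end{gathered}
\end{equation}

\smallskip\noindent\textsf{Step 2: the induction.}
We construct diffeomorphisms $\varphi_j$, numbers $t_j\geq0$ and smooth functions $g_j$ with $e^{-t_j}\leq g_j\leq1$, all continuous in $z$. We start from $\varphi_0=\id$, $t_0=0$ and $g_0=1$, and put
\[
\mu_j=|\varphi_{j\#}(g_jV)|+r_j|\varphi_{j\#}W(g_j)|,\qquad L_j=\mu_j(\R^n).
\]
Then $L_0\leq10w\varepsilon\leq\theta r_0^d$, so $\Theta_{r_0}(\mu_0)\leq\theta$. We shall maintain $L_j\leq L_0$ and $\Theta_{r_j}(\mu_j)\leq3\theta$.

Choose a map $\gamma\colon\CP\times[0,\infty)\to(0,1]$ such that $\gamma(z,t)\leq\gamma_i(z)$ for all $i\leq2t+2$. Let $\kappa_0\leq1/4$ and $\tau_1\leq\tau_0$ be small constants depending only on $n$. Given the data at stage $j$, write $r=r_j$ and $\gamma=\gamma(z,t_j)$, and put
\begin{gather*}
\kappa=\kappa_0e^{-t_j},\qquad\lambda=\tau_1\gamma\kappa^{n+1},\\
\nu=|\varphi_{j\#}(g_jV)|,\qquad m=\gamma^{-1}r|\varphi_{j\#}U|,\\
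\phi(x)=r^{-d}e^{-\kappa\sqrt{1+|x|^2/r^2}},\qquad\omega=\kappa^{-1}\phi*m,\qquad\chi=\frac1{1+\omega}.
\end{gather*}
The cutoff $\chi$ has the following three properties:
\begin{gather}
r|\nabla\chi|\leq\chi/4,\qquad\Theta_r(\chi m)\leq C\kappa,\label{cutoff1}\\
\int(1-\chi)\,d\nu\leq C\kappa^{-n-1}m(\R^n).\label{cutoff2}
\end{gather}
These are trivial if $m=0$. Otherwise $r|\nabla\omega|\leq\kappa\omega$, which gives the first. It also gives $\chi(x)\leq e^{\kappa|x-y|/r}/\omega(y)$. Hence $\psi_r(x-y)\chi(x)\leq C\phi(x-y)/\omega(y)$, and integrating against $m$ gives the second. For the third, use $1-\chi\leq\omega$ and $\phi*\nu\leq C\kappa^{-n}$; the last bound holds because $\Theta_r(\nu)\leq1$.

Define
\[
t_{j+1}=t_j+\lambda,\qquad g_{j+1}=g_j\exp(-\lambda\chi\circ\varphi_j),
\]
and let $\mu'$ be the measure $\mu_j$ with $g_j$ replaced by $g_{j+1}$. We claim that
\begin{equation}\label{erasure}
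\mu'\leq\mu_j-\tfrac14\lambda\chi\nu+\lambda\chi m.
\end{equation}
Indeed, the term $\nu$ loses at least $\lambda\chi\nu/2$. The term coming from $\langle V,g\rangle$ gains at most $\lambda r|\nabla\chi|\nu\leq\lambda\chi\nu/4$. The factor $(1-2^ig)_+$ gains at most $\lambda\chi\circ\varphi_j$. It gains nothing unless $2^i<e^{t_j+1}$, in which case $\gamma_i\geq\gamma$. So the last sum in $W(g)$ accounts for a gain of at most $\lambda\chi m$. This proves \eqref{erasure}.

In particular $\mu'(\R^n)\leq2L_j\leq1$. Apply Lemma \ref{flow}, at scale $r$, to the varifolds $\varphi_{j\#}(g_{j+1}V)$ and $\varphi_{j\#}W(g_{j+1})$. Composing the resulting isotopy with $\varphi_j$ defines $\varphi_s$ for $s\in[j,j+1]$. All the operations used are continuous in $z$, and summing Lemma \ref{flow}(iii) gives (i).

By \eqref{cutoff1}, \eqref{erasure} and Lemma \ref{flow}(i), the density $\Theta$ increases by at most $C\lambda\kappa+r_j$ during this stage. The sum of these increments over all stages is at most $C\kappa_0\int_0^\infty e^{1-t}dt+2r_0$. This is at most $2\theta$ if $\kappa_0$ is small. So the density is at most $3\theta$ at all times, including non-integer ones.

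\smallskip\noindent\textsf{Step 3: decay of the mass.}
Let $A_j$ be the double integral in Lemma \ref{flow}(ii) at this stage, and put $b_j=r|\varphi_{j\#}W(g_{j+1})|(\R^n)$. By \eqref{cutoff2} and \eqref{erasure},
\[
\mu'(\R^n)\leq L_j-\tfrac14\lambda\nu(\R^n)+C\tau_1b_j.
\]
Choose $\tau_1$ with $C\tau_1\leq\tau_0/2$. Since $\lambda\leq\tau_0$, Lemma \ref{flow}(ii) yields
\begin{equation}\label{decay}
L_{j+1}+A_j+\tfrac14\lambda\bigl(\nu(\R^n)+b_j\bigr)\leq L_j.
\end{equation}
Also $L_{j+1}\leq\mu'(\R^n)\leq\nu(\R^n)+b_j$. Thus $(1+\lambda/4)L_{j+1}\leq L_j$, and so $L_j\leq e^{-t_j/5}L_0$. For each $z$ we have $t_j\to\infty$, because $\lambda$ is bounded below as long as $t_j$ is bounded. Hence $L_j\to0$.

\smallskip\noindent\textsf{Step 4: verification of (ii)--(iv).}
Let $J_j=\varphi_{j\#}J(g_j)$. By \eqref{first}, $\E\|z_j-J_j\|\leq L_j/w$. The difference $J_{j+1}-J_j$ bounds a sum of two chains. The first is $\varphi_{j\#}(T(g_j)-T(g_{j+1}))$, whose expected mass is at most $\lambda\nu(\R^n)/w$. The second is swept out by the cycle $\varphi_{s\#}J(g_{j+1})$ for $s\in[j,j+1]$. Only the normal velocity contributes to its mass, so its expected mass is at most $A_j/w$ by \eqref{first}. By \eqref{decay},
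\[
\E\|J_{j+1}-J_j\|\leq4(L_j-L_{j+1})/w.
\]
Summing, we obtain (ii). Property (iii) follows from \eqref{first} and Lemma \ref{flow}(i).

For (iv), let $s\in[j,j+1]$ and let $B$ be a ball of radius $2(R+1)r_s$. Let $Y,J,T$ be the images of $Y_1,J'(g_{j+1}),T'(g_{j+1})$ under $\varphi_s$, so that $z_s=Y+J+\partial T$. By \eqref{second} and the density bound,
\[
\E\bigl[\gamma_0r_s|Y|(B)+r_s|J|(B)+|T|(B)\bigr]\leq C\theta r_s^d.
\]
Some outcome satisfies the same inequality. If $\theta$ is small compared with $\eta$, this proves (iv) with $\Lambda=1/\gamma_0$, and with $\Lambda=0$ if $Y_1=0$.
\end{proof}

\subsection{Completion of the proofs}
Fix a small $r_*\leq\theta/2$. Let $K$ be the closed neighborhood of $M$ given by Lemma \ref{main lemma}(i), so that it supports all the cycles $z_s$ whenever $r_0\leq r_*$. We take $r_*$ so small that the closed $2Rr_*$-neighborhood of $K$ lies in $N$.

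\begin{proof}[Proof of Theorem \ref{contraction}]
Let $\delta=\theta r_*^d/80$ and $\CP=\{z\,;\,0<\|z\|<\delta\}$. Apply Lemma \ref{main lemma} with
\[
\varepsilon=8\|z\|,\qquad w=1,\qquad r_0=r_*,\qquad Y_0=Y_1=0.
\]
Each $z_s$ is $(0,r_s)$-tame. By Proposition \ref{tame} and Lemma \ref{main lemma}(iii),
\[
\|z_s\|\leq C_0\BF_{r_s}(z_s)\leq2C_0L_j(z)\leq160C_0\|z\|\qquad(s\geq j).
\]
Put $c(z,t)=\Pi_\#z_{t/(1-t)}$ for $t<1$, and $c(z,1)=c(0,t)=0$. The last bound gives continuity at $z=0$ and the constant $b$. Continuity at $t=1$ holds because the $L_j$ are continuous and decrease to $0$. Finally, Lipschitz maps preserve finiteness of mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{extendable} is now available. Let $\CP=\CZ(M)$, fix a constant $\varepsilon\in(0,1]$, and take an $\varepsilon$-approximation $Y_0$. Apply Lemma \ref{main lemma} with
\[
r_0=\min\Bigl\{r_*,\frac{\varepsilon}{1+\E\BM(Y_0)}\Bigr\},\qquad w=\frac{\theta r_0^d}{10}.
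\]
By (ii), the limit $f(z)=\lim_j\Pi_\#z_j$ exists and is continuous in $z$, and
\begin{equation}\label{close}
\|f(z)-z\|\leq50(\Lip\Pi)^d\varepsilon.
\end{equation}

We show that $f$ is extendable. Given $z^*$, take an open neighborhood $O$ on which $\Lambda$ is bounded by a constant $\Lambda^*$ and $r_0/r_0(z^*)\in[1/2,2]$. For $z\in O$, the cycle $z_j$ is $(\Lambda^*,e^{-j}r_0(z^*))$-tame. Let $\pi_j$ and $y_j$ be the maps of Proposition \ref{tame} for these constants, and put
\[
f_j(z)=\Pi_\#y_j(\pi_j(z_j))\qquad(z\in O).
\]
The map $f_j$ factors through an open subset of a Euclidean space, so it is extendable. By (ii) and (iii),
\[
\|f_j-f\|\leq(\Lip\Pi)^d(4C_{\Lambda^*}+5)L_j/w.
\]
Since $\Lambda^*$ does not depend on $j$, the right side decreases pointwise to $0$. By Lemma \ref{extendable}(iii) and (ii), $f$ is extendable. Letting $\varepsilon\to0$ in \eqref{close} and using Lemma \ref{extendable}(i), we see that the identity is extendable. Hence $\CZ(M)$ is an ANR.

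Suppose now that $e\colon I^d\to M$ is a bi-Lipschitz embedding, and fix $g\neq0$ in $G$. For a Borel set $A\subset I^d$, let $z_A=\partial e_\#(g[A])$. The map $e$ has a Lipschitz left inverse $\R^n\to\R^d$, and fillings of $k$-cycles in $\R^d$ are unique. So $\|z_A-z_{A'}\|$ is comparable to the measure of the symmetric difference of $A$ and $A'$. It follows that no neighborhood of $0$ is totally bounded. By Theorem \ref{groups}, $\CZ(M)$ is an $\ell^2$-manifold.
\end{proof}

\section{Remarks on Theorem \ref{main}}
\subsection{Cycles of finite mass and the topological type}
In \cite{Alm} and \cite{GL}, fillings are required to lie in $M$. This gives the same topology. Indeed, let $z=\partial T$ with $\BM(T)$ small. Theorem \ref{deformation}, with a fixed small mesh, gives a chain $S$ of small mass with $\partial S=T$ away from $M$. For a suitable small $t$, the chain $T-\partial(S\res\{\dist(\cdot,M)>t\})$ is a filling of $z$ of small mass inside $N$, and we can apply $\Pi_\#$ to it.

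\begin{proof}[Proof of Corollary \ref{finite mass}]
Let $\CZ'$ be the subgroup of cycles of finite mass. It is dense, since $z$ is approximated by the cycles $\Pi_\#P_xz$ as $h\to0$. By Theorem \ref{contraction} and translation, every map of small diameter from a sphere into $\CZ'$ has a null-homotopy of small diameter in $\CZ'$. By the Eilenberg--Wilder criterion, the complement of $\CZ'$ is locally homotopy negligible. The complement of such a set in an ANR is an ANR, and its inclusion is a homotopy equivalence (see \cite[\S\S2--3]{Tor78} for these facts). Finally, every ANR has the homotopy type of a CW complex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
A topological abelian group has the weak homotopy type of a product of Eilenberg--MacLane spaces \cite{DTh}. By Almgren's theorem \cite{Alm}, \cite[\S3]{GL} and Corollary \ref{finite mass}, the space $\CZ_k(M;G)$ is therefore homotopy equivalent to $K_0\times\cdots\times K_{m-k}$. The product of this countable locally finite polyhedron with $\ell^2$ is an $\ell^2$-manifold \cite{Tor81}. Homotopy equivalent $\ell^2$-manifolds are homeomorphic \cite{Hen}.
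\end{proof}

\subsection{A counterexample and a question}
Our proof does not provide the uniformly continuous retractions assumed of the target in \cite{Yam}. It is asked in \cite[Question 4.7]{Yam} whether that assumption can be weakened to that of a \textit{uniform ANR} in Michael's sense \cite{Mic79}, where the retraction need only be uniformly continuous at the target itself. The answer is negative.

\begin{Ex}
Let $Y$ be the union of rays $R_j=[0,\infty)$, $j\in\N$, joined at their origins. Give $R_j$ the metric $\min\{|s-t|,2^{-j}\}$, and add distances across the origin. Then $Y$ is complete, separable and path-connected. The tree spanned by a finite subset has the same diameter as that subset.

Let $Y$ be closed in a metric space. In Dugundji's construction, map each simplex of the nerve into the tree spanned by its vertices. This gives a retraction onto $Y$ which moves each point $x$ by at most $6\dist(x,Y)$. So $Y$ is a uniform ANR.

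Define $f_j\colon\N\to Y$ by $f_j(i)=i\in R_j$. Then $f_j$ tends uniformly to the constant map at the origin. But $f_j$ cannot be joined to that map by a finite chain with steps less than $2^{-j}$, hence not by a path. Thus $C(\N,Y)$ is not locally path-connected, and is not an ANR. \qed
\end{Ex}

With the mass norm in place of the flat norm, the cycles of finite mass form a non-separable group. Our isotopies do not act continuously on it.

\begin{Q}
Let $M$ be a closed Riemannian manifold and $1\leq k<\dim M$. Is the group of integral $k$-cycles in $M$, with the mass norm, an $\ell^2(2^{\aleph_0})$-manifold?
\end{Q}

\end{document}
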